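\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The Morse Index of All Quartic Minimal Isoparametric Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are infinitely many minimal isoparametric hypersurfaces $M^n\subset S^{n+1}$ with four distinct principal curvatures, many of them inhomogeneous. Their Morse index and nullity have been studied in two homogeneous cases.

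We determine both invariants in every case. The index is $\frac16(n+2)(n+3)(n+7)$ for $n\ge8$, and is $49$ and $92$ for $n=4$ and $6$. Every Jacobi field is rotational.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and results}

The second variation of area of a closed minimal hypersurface $M^n\subset S^{n+1}$ is the quadratic form of the \emph{Jacobi operator} $J=-\Delta_M-|\mathrm{I\!I}|^2-n$. The \emph{Morse index} $\mathrm{Ind}(M)$ counts the negative eigenvalues of $J$, and the \emph{nullity} $\mathrm{Nul}(M)$ is the dimension of its kernel, the space of Jacobi fields. Infinitesimal rotations of the sphere give Jacobi fields, which are called \emph{rotational}.

Suppose that $M$ is connected and \emph{isoparametric}, meaning that its principal curvatures are constant. The number $g$ of distinct ones is $1$, $2$, $3$, $4$ or $6$ \cite{Mu}, and $J=-\Delta_M-gn$. The index and nullity are known for $g=1$ by Simons \cite{Si}, for $g=2$ by separation of variables, and for $g=3$ by Solomon \cite{So90}. The \emph{quartic} case $g=4$ is much richer. By the classification \cite{CCJ,Chi}, a quartic hypersurface either is of OT--FKM type, built from a Clifford module \cite{FKM}, or is one of two homogeneous examples with multiplicities $(2,2)$ and $(4,5)$.

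For $g=4$ one must count the eigenvalues of $-\Delta_M$ up to $4n$. Tang and Yan \cite{TY} proved that the first positive eigenvalue is $n$, Solomon \cite{So92} found the eigenvalue $2n$, and Ge and Yang \cite{GY} recently showed that none lies in between. Ball, Madnick and Semmelmann \cite{BMS} went up to $4n$ for two homogeneous examples, in $S^5$ and $S^9$, using representation theory and computer algebra. We know of no other case that has been computed. Here we treat them all.

\begin{thm}\label{thm:index}
Let $M^n\subset S^{n+1}$ be a closed connected minimal isoparametric hypersurface with four distinct principal curvatures, so that $n\ge4$ is even. Then
$$\mathrm{Ind}(M)=\begin{cases}49,& n=4,\\ 92,& n=6,\\ \frac16(n+2)(n+3)(n+7),& n\ge8.\end{cases}$$
\end{thm}

\begin{thm}\label{thm:null}
Every Jacobi field on such an $M$ is rotational. Thus $\mathrm{Nul}(M)=\dim\SO(n+2)-\dim \mathrm G$, where $\mathrm G\le\SO(n+2)$ is the group preserving $M$.
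\end{thm}

In particular, the cone over $M$ always satisfies the integrability hypothesis of Allard and Almgren \cite{AA}. Figure \ref{fig} gives the values for the homogeneous examples, whose groups were listed by Hsiang and Lawson \cite{HL}.

\begin{rmk}
For $n=4$, the October 2023 version of \cite{BMS} states that the index is $39$. Its table of eigenvalues omits the representations $V_{2,\pm2}$, of total dimension $10$. These consist of quadratic polynomials, which contribute to the index by Proposition \ref{prop:low}.
\end{rmk}

\begin{figure}[h]
\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
$\mathrm G$ & $n$ & $\mathrm{Ind}(M)$ & $\mathrm{Nul}(M)$\\ \hline\hline
$\SO(3)\times\SO(2)$ & $4$ & $49$ & $11$\\
$\SO(4)\times\SO(2)$ & $6$ & $92$ & $21$\\
$\SO(k)\times\SO(2)$, $k\ge5$ & $2k-2$ & $\frac k3(2k+1)(2k+5)$ & $\frac12(k-1)(3k+2)$\\
$\mathrm S(\mathrm U(k)\times\mathrm U(2))$, $k\ge3$ & $4k-2$ & $\frac{2k}3(4k+1)(4k+5)$ & $7k^2-2k-3$\\
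$\mathrm{Sp}(k)\times\mathrm{Sp}(2)$, $k\ge2$ & $8k-2$ & $\frac{4k}3(8k+1)(8k+5)$ & $30k^2-5k-10$\\
$\SO(5)$ & $8$ & $275$ & $35$\\
$\mathrm U(5)$ & $18$ & $1750$ & $165$\\
$\mathrm{Spin}(10)\times\mathrm U(1)$ & $30$ & $6512$ & $450$\\ \hline
\end{tabular}
\caption{The homogeneous quartic minimal hypersurfaces}\label{fig}
\end{figure}

\subsection{Method}

The number $\frac16(n+2)(n+3)(n+7)$ is the dimension of the space $\cP_3$ of polynomials of degree at most $3$ on $S^{n+1}$. We compare $M$ with the ambient sphere in four steps.
\begin{enumerate}
\item Show that $J$ is negative on $\cP_3$, except for three small pairs of multiplicities.
\item Bound the odd eigenvalues from below, and compute the three exceptions directly.
\item Prove that $J\ge0$ on even functions orthogonal to those coming from quadratic forms. Equality holds only for functions that are linear on every curvature sphere.
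\item Show that such functions are rotational.
\end{enumerate}
Comparison by extending functions along normal geodesics is due to Muto \cite{Mut} and Tang--Yan \cite{TY}. Ge and Yang \cite{GY} combine it with parity, with weights that vanish at the focal set, and with an invariant space of quadratic functions (see also \cite{So92}). We use all three devices.

The main difficulty is Step 3, where the comparison must be sharp because the rotational fields attain equality. For this we exploit the dihedral symmetry of the normal circles, together with an argument modeled on Lehmann's eigenvalue bounds \cite{Le}. The classification is used only in Step 4 and for the three exceptions.

\subsection{Outlook}

The known values for $g\le3$ also equal $\dim\cP_{g-1}$. Among minimal isoparametric hypersurfaces, only the two with $g=6$ now remain. We do not compute their index or nullity.

\medskip\noindent\textbf{Conventions:}
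\begin{itemize}
\item $\cH_k$ is the space of spherical harmonics of degree $k$ on $S^{n+1}$, with eigenvalue $\mu_k=k(k+n)$, and $\cP_k=\cH_0\oplus\dots\oplus\cH_k$.
\item For a symmetric operator $A$ we write $A[u,v]=\la Au,v\ra$ and $A[u]=A[u,u]$.
\item ``Even'' and ``odd'' refer to $x\mapsto-x$, unless another involution is named.
\end{itemize}

\section{Preliminaries}

In \S\ref{ss:spheres} we express the Laplacian in terms of curvature spheres. In \S\ref{ss:bounds} we derive a first eigenvalue bound, which is not sharp.

\subsection{Curvature spheres}\label{ss:spheres}

We recall M\"unzner's structure theory \cite{Mu}, \cite[Chapter 3]{CR}. The multiplicities satisfy $m_3=m_1$ and $m_4=m_2$. We take $m_1\le m_2$ and put $m=m_1+m_2=n/2$. The hypersurface is a level set in $S^{n+1}$ of a quartic form $F$ whose Laplacian is a multiple of $|x|^2$. The focal submanifolds $M_1=\{F=1\}$ and $M_2=\{F=-1\}$ have codimensions $m_1+1$ and $m_2+1$. On the unit normal bundle $N=\{(y,\xi)\}$ of $M_1$, set
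$$x_\theta=\cos\theta\,y+\sin\theta\,\xi,\qquad S=\sin2\theta,\qquad C=\cos2\theta .$$
Then $F(x_\theta)=\cos4\theta$. For $0<\theta<\frac\pi4$, the map $x_\theta$ embeds $N$ as a parallel hypersurface. Its volume form is proportional to $w=S^{m_1}C^{m_2}$ times a fixed probability measure on $N$, which defines our $L^2$ product. The minimal one is $M=x_{\theta_*}(N)$, where $S$ and $C$ take the values
$$s=\sqrt{m_1/m},\qquad c=\sqrt{m_2/m}.$$
We identify $M$ with $N$.

For $1\le i\le4$ put $\theta_i=(i-1)\frac\pi4$, $f_i=x_{\theta_i}$ and $\xi_i=x_{\theta_i+\pi/2}$. The pair $(f_i,\xi_i)$ identifies $N$, with its measure, with the unit normal bundle of a focal submanifold. Let $L_i\ge0$ be the Laplacian of the unit sphere $S^{m_i}$ acting along the fibers of $f_i$. These fibers are the curvature spheres. In $x_\theta(N)$ they are totally geodesic and mutually orthogonal, with radii $|\sin(\theta-\theta_i)|$. So the nonnegative Laplacian of $x_\theta(N)$ is
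\begin{equation}\label{eq:T}
T_\theta=\sum_i a_iL_i,\qquad a_1,a_3=\frac{2(1\pm C)}{S^2},\qquad a_2,a_4=\frac{2(1\pm S)}{C^2}.
\end{equation}
We write $T=T_{\theta_*}$, so that $J=T-4n$.

The antipodal map $\sigma_i$ of the fibers of $f_i$ preserves the measure and satisfies $x_\theta\circ\sigma_i=x_{2\theta_i-\theta}$. Thus $\sigma_1$ commutes with $L_1,L_3$ and interchanges $L_2,L_4$, while $\sigma_2$ does the reverse. On even functions, $\sigma_3=\sigma_1$ and $\sigma_4=\sigma_2$, and these two involutions commute.

The rotational Jacobi fields form the space $\cR=\{\la Ay,\xi\ra: A\in\mathfrak{so}(n+2)\}$. Since $\la Ay,\xi\ra=\la Af_i,\xi_i\ra$, we have
$$\cR\subset\cK:=\{u: L_iu=m_iu\text{ for all }i\}\subset\ker J .$$

\subsection{Eigenvalue bounds}\label{ss:bounds}

For a function $U$ on the sphere, write $U_\theta=U\circ x_\theta$, and let primes denote $\theta$-derivatives. A harmonic $h\in\cH_k$ satisfies
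\begin{equation}\label{eq:harm}
T_\theta h_\theta=h_\theta''+\frac{w'}{w}h_\theta'+\mu_kh_\theta,\qquad\text{and } w'(\theta_*)=0 .
\end{equation}
Let $\E$ be the average over $(0,\frac\pi4)$ with weight $w$. All the moments we need follow from the beta integral
\begin{equation}\label{eq:beta}
\frac{\E[S^{j+2}C^{j'}]}{\E[S^jC^{j'}]}=\frac{m_1+1+j}{m+2+j+j'} .
\end{equation}
The variational principle on $S^{n+1}$ says that
\begin{equation}\label{eq:Q}
Q_k(U):=\E\big[\|U_\theta'\|^2+T_\theta[U_\theta]-\mu_k\|U_\theta\|^2\big]\ge0\qquad\text{if }U\perp\cP_{k-1},
\end{equation}
with equality only for $U\in\cH_k$. The focal set has codimension at least two. Hence \eqref{eq:Q} applies to every bounded $U$ that is smooth off the focal set and has finite energy. Note also that
\begin{equation}\label{eq:K}
SC\,u\in\cH_4\quad\Longrightarrow\quad u\in\cK .
\end{equation}
Indeed, $\pm2u$ is then the derivative of a smooth function at $f_i$ in the direction $\xi_i$, so it is linear on the fibers of $f_i$.

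\begin{lem}\label{lem:crude}
Let $u\in C^\infty(N)$ satisfy $\sqrt{SC}\,u\perp\cP_{k-1}$. Then $T[u]\ge\beta_k\|u\|^2$, where
$$\beta_k=\frac1\kappa\Big(\mu_k+4-\frac{m(m+2)}{m_1m_2}\Big),\qquad \kappa=1+\frac1m+\frac1{ms}.$$
Moreover, $\beta_5>4n$. If $m_1\ge3$, or if $m_1=2$ and $m_2\le4$, then $\beta_6>4n+8/s^2$.
\end{lem}

\begin{proof}
Average with the weight $SC\,w$. By \eqref{eq:beta}, the means of $S^{-2}$ and $C^{-2}$ are $(m+2)/m_1$ and $(m+2)/m_2$. The squared logarithmic derivative of $\sqrt{SC}$ is $S^{-2}+C^{-2}-4$, so its mean is $\frac{m(m+2)}{m_1m_2}-4$. By \eqref{eq:Q}, it remains to show that the mean of each $a_i$ is at most $\kappa\,a_i(\theta_*)$.

For $i=2,4$ the ratio is $\frac{m+2}{m}\cdot\frac{1\pm s'}{1\pm s}$, where $s'$ is the mean of $S$ for the weight $SC^{-1}w$. For that weight, $S^{-2}$ and $S^2$ have means $s^{-2}$ and $\frac{m_1+2}{m+2}$. Jensen's inequality gives $s'\ge s$ and
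$$(m+2)s'\le\sqrt{(m+2)(m_1+2)}\le ms+s+s^{-1}.$$
Both ratios are therefore at most $\kappa$. The same argument applies to $i=1,3$, with $c\ge s$ in place of $s$.

Next, $m_1m_2\ge m-1$ and $s^{-1}\le\sqrt m$ give
$$\kappa(\beta_5-4n)\ge m+18-8\sqrt m-\tfrac3{m-1}=(\sqrt m-4)^2+2-\tfrac3{m-1}>0 .$$
Finally, $4n+8/s^2=8m(1+1/m_1)$. If $m_1\ge3$, then $m_2\ge m/2$ gives
$$\kappa(\beta_6-4n-8/s^2)\ge\tfrac23m+28-\tfrac{32}{3}\sqrt{m/3}>0 .$$
If $m_1=2$, the left side equals $28-\frac{m(m+2)}{2(m-2)}-6\sqrt{2m}$, which is positive for $m=4,5,6$.
\end{proof}

\section{Low-Degree Polynomials and Odd Functions}

In this section we produce the negative directions of $J$, and then count its odd eigenvalues exactly.

\subsection{Negative directions (Step 1)}

\begin{prop}\label{prop:low}
Restriction to $M$ is injective on $\cP_3$. The form $J$ is negative definite on $\cH_0\oplus\cH_2$. If $m_1m_2\ge4$, it is also negative definite on $\cH_1\oplus\cH_3$.
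\end{prop}

\begin{proof}
Each circle $\theta\mapsto x_\theta$ meets $M$ eight times, while a nonzero trigonometric polynomial of degree at most $3$ has at most six zeros. This proves injectivity.

Let $k\in\{2,3\}$. On $\cH_{k-2}$, the operator $T$ acts as the scalar $(k-2)n$. So it suffices to consider a nonzero $P\in\cH_{k-2}\oplus\cH_k$ that is orthogonal to $\cH_{k-2}$ on $M$. Write $P_\theta=a_\theta+b_\theta$, with frequencies $k-2$ and $k$, and omit the subscript at $\theta_*$. By \eqref{eq:harm},
$$T[P]=kn\|P\|^2+4(k-1)\la a,a+b\ra .$$
The map $\sigma_1\sigma_2$ shifts $\theta$ by $\frac\pi2$. For $k=2$ it fixes $a$ and negates $b$. Hence $a\perp b$ and $T[P]\le(2n+4)\|P\|^2<4n\|P\|^2$.

For $k=3$, write $a_\theta=\mathrm{Re}(Ae^{i\theta})$ and $b_\theta=\mathrm{Re}(Be^{3i\theta})$. The shift shows that $A^2$, $B^2$ and $A\bar B$ have integral zero, and $\sigma_1$ shows that $\int AB$ is real. So $\|a_\theta\|$ and $\|b_\theta\|$ are constant, and $|\la a,b\ra|\le|\cos4\theta_*|\,\|a\|\|b\|$. By Cauchy--Schwarz in $\R^2$,
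$$\sin4\theta_*\,(\|a\|^2-\|b\|^2)\le\|a\|^2+\|b\|^2-2|\cos4\theta_*|\,\|a\|\|b\|\le\|P\|^2 .$$
Since $\sin4\theta_*=4\sqrt{m_1m_2}/n$, we obtain
$$T[P]=(3n+4)\|P\|^2+4(\|a\|^2-\|b\|^2)\le\Big(3n+4+\frac n{\sqrt{m_1m_2}}\Big)\|P\|^2 .$$
For $m_1m_2\ge4$ the last factor is less than $4n$, except for $(m_1,m_2)=(2,2)$, where it equals $4n$. In that case $T[P]=4n\|P\|^2$ would force $b=0$. But then
$$P_\theta=\cos(\theta-\theta_i)\,P(f_i)+\sin(\theta-\theta_i)\,dP_{f_i}(\xi_i),$$
so that $L_i[P]=m_i\sin^2(\theta_*-\theta_i)\|P\|^2$ for each $i$. This gives $T[P]=n\|P\|^2$, a contradiction.
\end{proof}

\subsection{The odd eigenvalues (Step 2)}

Let $\cO$ be the span of the odd eigenfunctions of $J$ with eigenvalue at most $0$.

\begin{prop}\label{prop:odd}
The form $J$ is negative definite on $\cO$. The difference $\dim(\cH_1\oplus\cH_3)-\dim\cO$ is $28$ if $n=4$, is $64$ if $n=6$, and is $0$ otherwise.
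\end{prop}

\begin{proof}
Send $u\in\cO$ to the projection of $\sqrt{SC}\,u$ to $\cH_1\oplus\cH_3$. If the projection vanishes, then $\sqrt{SC}\,u\perp\cP_4$ by parity, and $\beta_5>4n$ forces $u=0$. So this map is injective. For $m_1m_2\ge4$, Proposition \ref{prop:low} completes the proof.

There remain the cases $m_1=1$, $m_2\le3$. Here $M$ is the standard orbit of $\mathrm O(l)\times\SO(2)$ in $\mathbb C^l$, with $l=m_2+2$ \cite{Ta}. Write
$$y=e^{i\varphi}\omega/\sqrt2,\qquad \xi=e^{i\varphi}\bar\omega/\sqrt2,\qquad \omega=a+ib,$$
where $a,b\in\R^l$ are orthonormal. Let $[\lambda]_q$ denote the traceless tensors of shape $\lambda=(\lambda_1,\lambda_2)$, with $\SO(2)$ acting by weight $q$. The injection above is equivariant, and its complexified target is
\begin{equation}\label{eq:types}
2[1]_{\pm1}\oplus[1]_{\pm3}\oplus[2,1]_{\pm1}\oplus[3]_{\pm1}\oplus[3]_{\pm3}.
\end{equation}

Put $t=\lambda_1-\lambda_2$. By branching to $\mathrm O(l-2)$, each of these types has multiplicity $t+1$ in $L^2(N)$. The copies are
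$$e_r=e^{iq\varphi}\,\Theta\big(\omega^{(t+r)/2}\,\bar\omega^{(t-r)/2}\,(a\wedge b)^{\lambda_2}\big),\qquad r=-t,-t+2,\dots,t,$$
where $\Theta$ runs over the traceless tensors of shape $\lambda$. On $e_r$ we have $L_1=\frac14(q-r)^2$ and $L_3=\frac14(q+r)^2$. The operator $L_2$ is the Laplacian of the unit sphere of $a^\perp$ in the variable $b$. On these harmonic polynomials,
$$L_2=(b\cdot\partial_b)(b\cdot\partial_b+m_2-1)+(a\cdot\partial_b)^2,$$
and $L_4$ is obtained by exchanging $a$ and $b$. With $p=\lambda_1+\lambda_2+m_2-1$, it follows that
\begin{align*}
(L_2+L_4)e_r&=\big(\lambda_1(\lambda_1+m_2)+\lambda_2(\lambda_2+m_2-2)-r^2\big)e_r,\\
(L_2-L_4)e_r&=-\tfrac{t-r}2(p-r-1)e_{r+2}-\tfrac{t+r}2(p+r-1)e_{r-2}.
\end{align*}
By \eqref{eq:T}, we must examine the tridiagonal matrix
$$J/n=\tfrac12(q^2+r^2)-cqr-4+\big((L_2+L_4)+s(L_2-L_4)\big)/m_2 .$$
Its eigenvalues on $[1]_1$, $[1]_3$ and $[2,1]_1$ are, respectively,
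$$-2\pm1,\qquad 2\pm\sqrt{1+8c^2},\qquad 2/m_2\pm\sqrt{1+4/m_2^2}.$$
So the first three summands of \eqref{eq:types} occur in $\cO$ with full multiplicity and with negative eigenvalues.

On $[3]_q$ the diagonal entries are $\alpha-3cq,\ \alpha'-cq,\ \alpha'+cq,\ \alpha+3cq$, and the products of opposite off-diagonal entries are $\nu,\nu',\nu$, where
$$\alpha=\frac{q^2+7}2,\quad \alpha'=\frac{q^2-1}2+\frac8{m_2},\quad \nu=\frac{3(m_2+4)}{m_2(m_2+1)},\quad \nu'=\frac{4(m_2+2)^2}{m_2^2(m_2+1)} .$$
The determinant is $(\alpha^2-9c^2q^2)(\alpha'^2-c^2q^2-\nu')-2\nu(\alpha\alpha'+3c^2q^2)+\nu^2$. Its values are
$$\begin{array}{|c|ccc|}\hline
 & m_2=1 & m_2=2 & m_2=3\\ \hline
q=\pm1 & 77 & 1 & -9\\
q=\pm3 & 1269 & 131/3 & -141\\ \hline
\end{array}$$
By \eqref{eq:types}, each of these matrices has at most one nonpositive eigenvalue. So it has one negative eigenvalue if $m_2=3$, and only positive eigenvalues if $m_2\le2$. Since $\dim[3]$ is $7$ for $l=3$ and $16$ for $l=4$, the deficits are $28$ and $64$.
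\end{proof}

\section{Even Functions}

In this section we carry out Step 3. Let $\cQ$ be the span of the functions $q(x_\theta)$, where $q$ is a quadratic form and $\theta\in\R$. Let $\cS$ be the space of smooth even functions orthogonal to $\cQ$. We treat these two spaces in turn.

\subsection{Quadratic forms (Step 3a)}

\begin{prop}\label{prop:quad}
The spaces $\cQ$ and $\cS$ are preserved by every $L_i$ and $\sigma_i$. On $\cQ$, the operator $J$ has trivial kernel and exactly $\dim(\cH_0\oplus\cH_2)$ negative eigenvalues.
\end{prop}

\begin{proof}
At a point $f$ where $F=\pm1$, the formula $F(x_\theta)=\cos4\theta$ gives
$$\pm\mathrm{Hess}\,F=4I+8ff^{\mathsf T}-16\,\mathrm{pr},$$
where $\mathrm{pr}$ projects to the normal space of the focal submanifold. The map $q\mapsto\frac1{16}\mathrm{tr}(q\,\mathrm{Hess}\,F)$ is a self-adjoint endomorphism of the quadratic forms, and it preserves $\R|x|^2$. Let $q$ be a traceless eigenvector with eigenvalue $\tau$. Its trace on the normal space at $f_i$ is $t_iq(f_i)$, where $t_1=t_3=\frac12-\tau$ and $t_2=t_4=\frac12+\tau$. Hence
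$$L_i\,q(f_i)=0,\quad L_i\,q(f_i,\xi_i)=m_i\,q(f_i,\xi_i),\quad L_i\,q(\xi_i)=2(m_i+1)q(\xi_i)-2t_iq(f_i).$$
This proves invariance under $L_i$. Invariance under $\sigma_i$ is clear.

The span of the $q(x_\theta)$ is generated by
$$q(f_1)+q(f_3)=q(f_2)+q(f_4),\qquad q(f_1)-q(f_3),\qquad q(f_2)-q(f_4).$$
On these generators, which may be dependent, $J/2n$ acts by the matrix
$$\begin{pmatrix}
\frac{t_2}{m_1}+\frac{t_1}{m_2} & -c\,\frac{m_1+1-t_1}{m_1} & -s\,\frac{m_2+1-t_2}{m_2}\\[3pt]
-c\,\frac{m_1+1+t_1}{m_1} & \frac{1+t_1}{m_1} & 0\\[3pt]
-s\,\frac{m_2+1+t_2}{m_2} & 0 & \frac{1+t_2}{m_2}
\end{pmatrix}.$$
We claim that $J$ has at most one nonpositive eigenvalue on this span. If $q(f_1)=0$, then also $q(f_3)=0$, and the span has dimension at most one. Otherwise $t_1\le m_1+1$, because $q(f_3)$ has the same norm as $q(f_1)$ and has fiber average $\frac{t_1}{m_1+1}q(f_1)$.

Since $t_1+t_2=1$, the matrix has trace $\frac2{m_1}+\frac2{m_2}>0$, and
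$$m\,m_1m_2\det=2+t_1t_2-3m_1m_2-2m-2(m_1t_1+m_2t_2).$$
Now $t_1t_2\le\frac14$ and $m_1t_1+m_2t_2\ge m_1+m_1^2-m_1m_2$, so $\det<0$. If two eigenvalues were nonpositive, all three would be negative, contradicting the trace. This proves the claim.

Summing over an eigenbasis and adding the constants, we find that $J$ has at most $\dim(\cH_0\oplus\cH_2)$ nonpositive eigenvalues on $\cQ$. By Proposition \ref{prop:low}, it has at least that many negative ones.
\end{proof}

\subsection{The sharp inequality (Step 3b)}

\begin{thm}\label{thm:sharp}
We have $J\ge0$ on $\cS$, and the kernel of $J$ on $\cS$ is $\cK$.
\end{thm}

The previous results show that $\cK\subset\ker J\subset\cS$. For the rest we split into three cases, after some preparation.

If $U_\theta\in\cS$ for all $\theta$, then $U\perp\cP_3$, and so $Q_4(U)\ge0$. Here $\mu_4=8(m+2)$. Put $H=2L_2+L_3+2L_4$ and $D=L_2-L_4$. Then \eqref{eq:T} reads
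\begin{equation}\label{eq:split}
C^2T_\theta=H+2S\,D+\delta L_1-\chi L_3,\qquad \chi=1-\frac{2C^2}{1+C},\quad \delta=\chi-1+\frac{4C^2}{S^2},
\end{equation}
with $0\le\chi\le1$. The involution $\sigma_1$ commutes with $H$, $L_1$, $L_3$ and anticommutes with $D$.

Moreover, $H$ preserves $\ker L_1$. Indeed, if $L_1v=0$, then $U_\theta=v$ defines a smooth function near $M_1$. Its Laplacian is smooth and equals $-T_\theta v$, which tends to $-Hv$ as $\theta\to0$. So $Hv$ is a function on $M_1$.

\subsubsection{Case A: $m_1=m_2$}

For any multiplicities, the function $\phi=SC$ solves
$$-\phi''-\frac{w'}w\phi'+\sum m_ia_i\,\phi=\mu_4\phi .$$
Hence $Q_4(SC\,u)=\sum\E[S^2C^2a_i]\,(L_i-m_i)[u]$. Put $X=\sum(L_i-m_i)$ and $Y=L_1+L_2-L_3-L_4$. When $m_1=m_2$, we obtain
$$Q_4(SC\,u)=X[u]+\bar c\,Y[u],\qquad J=4(X+cY),$$
where $\bar c=2\E[C^3]\ge c$ by Jensen's inequality. The map $\sigma_1\sigma_2$ commutes with $X$ and anticommutes with $Y$. Therefore, for $u\in\cS$,
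$$J[u]=2(1+c/\bar c)\,Q_4(SC\,u)+2(1-c/\bar c)\,Q_4(SC\,u\circ\sigma_1\sigma_2)\ge0 .$$
Equality forces $SC\,u\in\cH_4$, and so $u\in\cK$ by \eqref{eq:K}.

\subsubsection{Case B: $m_1=1<m_2$, or $m_1=2$ and $m_2\ge5$}

Write $u\in\cS$ as $u_0+u_1+u_2$, where $u_0$ is its average over the fibers of $f_1$ and $u_1$ is its $\sigma_1$-odd part. These three functions lie in $\cS$ and are mutually orthogonal. Since $\sigma_3=\sigma_1$ on even functions, the spectrum of $S^{m_1}$ gives
\begin{equation}\label{eq:fiber}
L_1[u_1],\ L_3[u_1]\ge m_1\|u_1\|^2,\qquad L_1[u_2]\ge2(m_1+1)\|u_2\|^2 .
\end{equation}
The only cross terms in \eqref{eq:split} are $D[u_0,u_1]$, $D[u_1,u_2]$ and $L_3[u_0,u_2]$. We construct a vector-valued extension of $u$ that reproduces all three exactly. A star denotes the value at $\theta_*$.

Put $r=S/\sqrt{\E S^2}$. The function $\gamma=\chi/S^2=1-C^2/(1+C)^2$ takes values in $[\frac34,1]$. It is increasing and convex in $S^2$, with derivative $(1+C)^{-3}$. By \eqref{eq:beta} and Jensen's inequality, $\E[S^j\gamma]\ge\gamma_*\E[S^j]$ for $j\ge0$. It follows that
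$$\E\chi\ge\chi_*,\qquad \eta:=\E[\chi r^2]-\chi_*\in[0,1].$$
Define
$$\rho_{01}=\frac s{\E[Sr]},\qquad \rho_{12}=\frac s{\E[Sr^2]},\qquad \rho_{02}=\frac{\chi_*}{\E[\chi r]} .$$
Then $\rho_{02}/(\rho_{01}\rho_{12})=\gamma_*\E[S^3]/\E[S^3\gamma]\in[\frac34,1]$. By \eqref{eq:beta} and the inequality $\E[S^2]^2\le\E[S]\,\E[S^3]$,
$$\rho_{01}^{-2}-1=\frac{m_2-m_1}{m_1(m+2)},\qquad \rho_{12}^{-2}-1\ge\frac{2m_2-m_1}{m_1(m+3)} .$$
The product of the right sides increases with $m_2$. It equals $\frac1{10}$ at $(1,2)$ and $\frac1{15}$ at $(2,5)$, so it exceeds $\frac1{16}$. Thus
$$(\rho_{02}-\rho_{01}\rho_{12})^2\le(1-\rho_{01}^2)(1-\rho_{12}^2),$$
and there are unit vectors $e_0,e_1,e_2\in\R^3$ with $\la e_j,e_k\ra=\rho_{jk}$ for $j<k$. Set
$$U_\theta=C\,(u_0e_0+r\,u_1e_1+r\,u_2e_2).$$
Summing over components gives $Q_4(U)\ge0$.

Put $\omega=\frac{4(m_2-m_1)}{m_1(m_1+1)}$, which is at least $2$ in the present case. From \eqref{eq:beta} we compute
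\begin{gather*}
\E[\mu_4C^2-(C')^2]=8m_2+8-4\E S^2,\qquad \E[\mu_4(Cr)^2-((Cr)')^2]=8m_2-m_1\omega,\\
\delta_*-\E[\delta r^2]=\omega-\eta .
\end{gather*}
Since $4nc^2=8m_2$ and $\E r^2=1$, both the $H$-terms and the cross terms cancel in the difference
\begin{align*}
c^2J[u]-Q_4(U)={}&(8-4\E S^2)\|u_0\|^2+(\E\chi-\chi_*)L_3[u_0]\\
&+\sum_{j=1,2}\big((\omega-\eta)L_1[u_j]+\eta L_3[u_j]-m_1\omega\|u_j\|^2\big).
\end{align*}
By \eqref{eq:fiber}, the term $j=1$ is nonnegative, and the term $j=2$ is at least
$$\big((m_1+2)\omega-2(m_1+1)\big)\|u_2\|^2\ge2\|u_2\|^2 .$$
Hence $J[u]\ge0$. Equality forces $u=u_1$ and $Q_4(SC\,u)=0$, and so $u\in\cK$.

\subsubsection{Case C: $m_1\ge3$, or $m_1=2$ and $m_2\le4$}

Put $\beta=\beta_6-4n$. By Lemma \ref{lem:crude}, $\beta>8/s^2\ge16$. Let $\cH_4'$ consist of those $h\in\cH_4$ with $h_\theta\in\cS$ for all $\theta$. Given any $h\in\cH_4$, project each $h_\theta$ to $\cS$. The result is bounded and solves \eqref{eq:harm} off the focal set, which is removable, so it lies in $\cH_4'$. Lemma \ref{lem:crude} therefore shows that
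\begin{equation}\label{eq:gap}
J[v]\ge\beta\|v\|^2\qquad\text{if }v\in\cS\text{ and }\sqrt{SC}\,v\perp\cH_4' .
\end{equation}

\begin{lem}\label{lem:temple}
For $h\in\cH_4'$, restricted to $M$, we have $\|Jh\|^2\le\beta J[h]$. Equality holds only if $h_\theta=SC\,z$ for a function $z$ on $N$.
\end{lem}

\begin{proof}
Expand $h_\theta=C^2A+S^2B+Cp+Sq+SC\,z$. The pair $A,B$ and the functions $p$, $q$, $z$ lie in the four distinct joint eigenspaces of $\sigma_1$ and $\sigma_2$. By \eqref{eq:harm},
$$Jh=h''+16h=8(A+B)+12(cp+sq).$$
With $E=c^2\|p\|^2+s^2\|q\|^2$, this gives
\begin{align*}
\beta J[h]-\|Jh\|^2={}&8(\beta c^2-8)\|A\|^2+8(\beta s^2-8)\|B\|^2\\
&+8(\beta-16)\la A,B\ra+12(\beta-12)E .
\end{align*}
It suffices to prove that $\la A,B\ra\ge-E$. The last two terms then sum to at least $(4\beta-16)E$, and the lemma follows.

Let $v=h_0=A+p$, which lies in $\cS\cap\ker L_1$. Pair \eqref{eq:harm} with $v$ and let $\theta\to0$. Since $h_0'\perp v$ and $h_0''=8B-8A-4p$, we obtain
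\begin{align*}
H[v]&=\mu_4\|v\|^2+(m_1+1)\la h_0'',v\ra\\
&=8(m_2+1)\|v\|^2+(m_1+1)\big(8\la A,B\ra+4\|p\|^2\big).
\end{align*}
On the other hand, $C^2T_\theta[v]\le H[v]$ by \eqref{eq:split}. Together with \eqref{eq:beta}, this gives
$$0\le Q_4(C^2v)\le\E[C^2]\,\big(H[v]-8(m_2+1)\|v\|^2\big).$$
Hence $\la A,B\ra\ge-\frac12\|p\|^2\ge-E$, since $c^2\ge\frac12$.
\end{proof}

Now let $u\in\cS$ be nonzero with $Ju=-\epsilon u$ and $\epsilon\ge0$. By counting dimensions, there is a nonzero pair $(t,h)\in\R\oplus\cH_4'$ such that $v=tu-h|_M$ satisfies the hypothesis of \eqref{eq:gap}. Expanding $J[v+h]$ gives
$$-\epsilon t^2\|u\|^2\ \ge\ \beta\|v+\beta^{-1}Jh\|^2+\big(J[h]-\beta^{-1}\|Jh\|^2\big).$$
By Lemma \ref{lem:temple}, all three terms vanish. So $h_\theta=SC\,z$ with $z\in\cK$, and then $Jh=0$ and $v=0$. If $t$ were zero, we would have $z=0$ and $h=0$, which is excluded. Thus $u$ is a multiple of $z$, and $\epsilon=0$. This completes the proof of Theorem \ref{thm:sharp}.\qed

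\section{The Index and Nullity}

It remains to identify $\cK$ and to add up the contributions.

\subsection{Functions linear on curvature spheres (Step 4)}

The Gauss image of $M$ is the quotient $N/\la\sigma_1\sigma_2\ra$, with Laplacian $\sum L_i$ in a suitable scale. It is called \emph{Hamiltonian rigid} if the eigenspace for the eigenvalue $n$ is $\cR$. This eigenspace contains $\cK$. Ma and Ohnita \cite{MO} proved that the Gauss images of the homogeneous examples with multiplicities $(2,2)$, $(4,5)$ and $(6,9)$ are strictly Hamiltonian stable, which includes rigidity. Rigidity in the inhomogeneous case is studied in the recent preprint \cite{Ham}. We therefore claim no novelty for the next statement, but we give a direct proof for the Clifford examples.

\begin{prop}\label{prop:rigid}
$\cK=\cR$.
\end{prop}

\begin{proof}
By the classification and \cite{MO}, we may assume that $M$ is of OT--FKM type. It is then defined by symmetric matrices $P_0,\dots,P_a$ on $\R^{2l}$ with $P_iP_j+P_jP_i=2\delta_{ij}I$. Dropping the convention $m_1\le m_2$, we have $(m_1,m_2)=(a,b)$ with $b=l-a-1$.

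The only examples with $a\ge b+3$ are $(5,2)$, $(6,1)$ and $(9,6)$. The first two are congruent to the examples $(2,5)$ and $(1,6)$, and the third is homogeneous \cite[\S\S4, 6]{FKM}. So we may assume that $a\le b+2$.

Let $\Sigma$ be the unit sphere in the span of the $P_i$. By \cite[\S4]{FKM}, $N=\{(y,Py)\}\cong M_1\times\Sigma$, with the product measure. The unit vectors $v_\pm=(y\pm Py)/\sqrt2$ lie in the eigenspaces $E_\pm$ of $P$, and $f_2=v_+$, $f_4=-v_-$. Let $Q$ run over an orthonormal basis of $T_P\Sigma$.

Given $P$, the vector $v_+$ is uniformly distributed on the unit sphere $S^{l-1}\subset E_+$, because $M_2\to\Sigma$ is a Riemannian submersion up to scale. Given $(P,v_+)$, the vector $v_-$ runs over a fiber of $f_2$. This fiber is the sphere $S^b$ of unit vectors in $E_-$ orthogonal to all $Qv_+$. The same holds with the signs exchanged.

Suppose that $u\in\cK$ is nonzero and orthogonal to $\cR$. Then $u=\la V(P,v_+),v_-\ra$, where $V\in E_-$ is orthogonal to all $Qv_+$ and is odd in $v_+$. Also $\int|V|^2=(b+1)\|u\|^2$.

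We first show that $V(P,\cdot)$ is orthogonal to the linear functions. The symmetric matrix
$$q_P=\int_{M_1}u(y,Py)\,yy^{\mathsf T}=\frac12\int_{M_1}u\,(v_+v_-^{\mathsf T}+v_-v_+^{\mathsf T})$$
is linear in $P$ and anticommutes with $P$. Thus $P\mapsto q_P$ extends to a derivation of the Clifford algebra with values in $\mathrm{End}(\R^{2l})$. The algebra is semisimple, so $q_P=[A,P]$ for some matrix $A$. Since $q_P$ is symmetric, we may take $A$ skew. Then
$$\int_\Sigma|q_P|^2=\int_Nu\,\la q_Py,y\ra=-2\int_Nu\,\la Ay,\xi\ra=0 .$$
So $q_P=0$, which says that $\int_{S^{l-1}}V\,v_+^{\mathsf T}=0$. As $V$ is odd, it involves only harmonics of degree at least $3$ on $S^{l-1}$. With $\nabla$ taken in the variable $v_+$, we get
\begin{equation}\label{eq:three}
\int|\nabla V|^2\ge3(l+1)\int|V|^2 .
\end{equation}

We now bound the same integral from above. Since $\la\nabla_eV,Qv_+\ra=-\la V,Qe\ra$, the components of $\nabla V$ along the $Qv_+$ contribute $a\int|V|^2$. The other components contribute
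$$(b+1)\int_N\sum_e\la\nabla_eV,v_-\ra^2,$$
where $e$ runs over an orthonormal basis of $T_{v_+}S^{l-1}$. Choose this basis to consist of the vectors $Qv_-$ and of tangent vectors to the fiber of $f_4$. The latter give $L_4[u]=b\|u\|^2$.

For $e=Qv_-$ we have $\la\nabla_eV,v_-\ra=Y_Qu$, where $Y_Q$ is the tangent vector to $N$ with $(\dot P,\dot v_+,\dot v_-)=(0,Qv_-,-Qv_+)$. In the coordinates $(y,\xi)$ it is $(0,Qy)-(Q\xi,0)$. These two families of vectors are orthonormal frames for the fibers of $f_1$ and $f_3$. Therefore
$$\int_N\sum_Q(Y_Qu)^2\le2L_1[u]+2L_3[u]=4a\|u\|^2 .$$
Altogether, $\int|\nabla V|^2\le(5a+b)\int|V|^2$. By \eqref{eq:three} we get $3(a+b+2)\le5a+b$, that is, $a\ge b+3$. This is a contradiction.
\end{proof}

\subsection{The final count}

\begin{proof}[Proof of Theorems \ref{thm:index} and \ref{thm:null}]
The operator $J$ preserves the odd functions, the space $\cQ$ and the space $\cS$. By Propositions \ref{prop:odd} and \ref{prop:quad} and Theorem \ref{thm:sharp}, its kernel is $\cK$, which equals $\cR$ by Proposition \ref{prop:rigid}. The same three results give $\mathrm{Ind}(M)=\dim\cO+\dim(\cH_0\oplus\cH_2)$. For $n\ge8$ this is
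$$\dim\cP_3=\binom{n+4}3+\binom{n+3}2=\tfrac16(n+2)(n+3)(n+7).$$
For $n=4$ it is $77-28=49$, and for $n=6$ it is $156-64=92$.
\end{proof}

\end{document}
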